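\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\sPre}{\mathsf{sPre}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\Wax}{W_{\mathrm{ax}}}
\newcommand{\Wmot}{W_{\mathrm{mot}}}
\newcommand{\Hax}{\mathsf{H}_{\mathrm{ax}}}
\newcommand{\Hmot}{\mathsf{H}_{\mathrm{mot}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

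\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Fixed points and Voevodsky's axioms for $\A^1$-weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the two original definitions of an $\A^1$-weak equivalence of Nisnevich sheaves: the axiomatic one in Voevodsky's 1998 ICM address, and the simplicial one of Morel and Voevodsky. We prove that they disagree over every non-empty noetherian base of finite dimension, and that the Whitehead theorem fails for the axiomatic class. Over $\mathbb{C}$, a single motivic homotopy type contains a different axiomatic homotopy type for each elliptic curve. In characteristic zero, the axioms cannot be repaired by adding equivalences of bounded dimension. We also show that they do define a proper model structure, whose homotopy category contains that of Morel and Voevodsky as a full subcategory.
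\end{abstract}

\maketitle

\section{Introduction}

In $\A^1$-homotopy theory, the affine line takes the place of the unit interval. The objects of the theory can be taken to be \emph{spaces}, that is, Nisnevich sheaves of sets on the smooth schemes over a base $S$. The algebraic simplices are spaces, so cylinders, cones and homotopy colimits can all be formed within this category.

There are two classical definitions of its weak equivalences. Voevodsky's ICM address \cite[\S 3]{Voe98} takes the smallest class which contains the projections $X \times \A^1 \to X$ and is stable under two-out-of-three, filtered colimits, and pushouts involving a monomorphism. We recall these axioms in Definition \ref{closed-def}, and call the resulting maps \emph{axiomatic equivalences}. Morel and Voevodsky \cite{MV99} instead pass to simplicial sheaves and perform a Bousfield localization. We call the maps which they invert \emph{motivic equivalences}. Every axiomatic equivalence is motivic, so there is a functor
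\[
L \colon \Hax(S) \to \Hmot(S)
\]
between the two homotopy categories.

The two papers are commonly cited as constructions of one and the same category. In particular, \cite{Voe98} announces a Whitehead theorem and a proper model structure for the axiomatic class, while \cite{MV99} proves such results for the motivic class. To our knowledge, the equality of the two classes has been neither proved nor disproved. Our first result settles this comparison problem in the negative, over every base.

\begin{thm*}[cf Theorem \ref{whitehead-fails} and Corollary \ref{not-equivalence}]
Let $S$ be a non-empty noetherian scheme of finite dimension. The functor $L$ is not full, not faithful and not conservative. There is a pointed $\A^1$-connected space $C$ whose $\A^1$-homotopy groups all vanish, such that none of the spaces $(\PP^1)^{\wedge n} \wedge C$, $n \geq 0$, is contractible in $\Hax(S)$.
\end{thm*}

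Thus the Whitehead theorem is false for the axiomatic class. The assertion about the model structure is true, and the discrepancy does not affect maps out of smooth schemes. In particular, it has no bearing on the values of representable cohomology theories on smooth schemes.

\begin{thm*}[cf Theorems \ref{model-structure} and \ref{coreflective}]
The axiomatic equivalences and the monomorphisms define a proper combinatorial model structure on spaces. The functor $L$ has a fully faithful left adjoint, and $\Hax(A,X) = \Hmot(A,X)$ whenever $A$ is built from smooth schemes by filtered colimits and pushouts along monomorphisms.
\end{thm*}

We next describe some of the information which $L$ forgets. Singular varieties already carry such information: an open neighbourhood of the vertex of a quadric cone lies outside the essential image of the left adjoint (Theorem \ref{singular-surface}). In characteristic zero, the map from the nodal cubic $\A^1/(0 \sim 1)$ to the quotient sheaf $\A^1/\Z$ is a motivic equivalence which is not axiomatic (Example \ref{nodal}). Quotients of the line can in fact be classified.

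\begin{thm*}[cf Theorem \ref{tori}]
For lattices $\Lambda \subseteq \mathbb{C}$, the spaces $\A^1/\Lambda$ are all isomorphic in $\Hmot(\mathbb{C})$. Two of them are isomorphic in $\Hax(\mathbb{C})$ if and only if the corresponding elliptic curves $\mathbb{C}/\Lambda$ are isomorphic.
\end{thm*}

One might hope to restore the comparison by adding a few such examples to the axioms. Our last result shows that new obstructions occur in arbitrarily high dimension.

\begin{thm*}[cf Theorem \ref{no-repair}]
Over a field of characteristic zero, and for any $d$, the axioms still fail to generate the motivic equivalences after one adjoins all motivic equivalences whose target is a scheme of finite type or a space of dimension at most $d$.
\end{thm*}

All of the negative results rest on the behaviour of fixed points. A henselian local ring may have many automorphisms, and these act on the corresponding stalk of every space. Passing to the fixed points of a finitely generated or profinite group commutes with the colimits which appear in the axioms (Lemma \ref{fixed-points}). It does not commute with quotients by free group actions, although such quotients are homotopy colimits in the theory of Morel and Voevodsky.

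\subsection*{Related work}

Sheaves of sets do model the motivic homotopy category when they are given the weak equivalences inherited from simplicial sheaves; see \cite[\S 2.3]{MV99} and \cite[App.~B]{Jar00}. Voevodsky later characterized the motivic equivalences of \emph{simplicial} objects by closure properties \cite{Del09}. Neither result identifies the class generated by the axioms inside sheaves of sets.

The general theory of classes generated in this way is due to Cisinski \cite{Cis02,Cis06}. He isolated the property at issue, that every object be a homotopy colimit of representables, under the name of \emph{regularity}, and observed that it can fail. Symmetries are a known source of such failures in combinatorial settings. In particular, Buchholtz and Sattler used quotients of cubes to show that several model structures on cubical sets do not present homotopy types; see the introductions of \cite{CS25,ACCRS26}. Section \ref{sec-whitehead} exploits the difference between Nisnevich and \'etale classifying spaces, which is studied in \cite[\S 4]{MV99}. The classification in Theorem \ref{tori} resembles that of the diffeological irrational tori by Donato and Iglesias \cite{DI85}.

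\subsection*{Organization of the paper}

Section \ref{sec-background} defines the two classes and collects the results which we quote. Section \ref{sec-comparison} contains the positive results, together with the lemma on fixed points. In Section \ref{sec-whitehead} we apply that lemma to Galois groups and disprove the Whitehead theorem. In Section \ref{sec-invariants} we apply it to finitely generated groups, obtaining the results on singular varieties, on quotients of the line, and on bounded dimension.

\section{Background} \label{sec-background}

\subsection{Spaces}

Throughout, $S$ is a non-empty noetherian scheme of finite Krull dimension, and $\Sm$ is the category of smooth separated $S$-schemes of finite type. A \emph{space} is a Nisnevich sheaf of sets on $\Sm$, and $\Spc$ is the category of spaces. We identify an $S$-scheme with the space which it represents. In particular, $S$ is the terminal space $*$ and the empty scheme is the initial space.

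We use the following facts from \cite[\S 3.1]{MV99}. A presheaf is a space exactly when it sends the empty scheme to a point and elementary distinguished squares to pullbacks. Hence these squares are pushouts along monomorphisms in $\Spc$, filtered colimits of spaces are computed sectionwise, and $\Spc$ is locally finitely presentable. For $U \in \Sm$ and $u \in U$, the stalk functor $X \mapsto X(\OO^h_{U,u})$ preserves colimits and finite limits, and these functors are jointly conservative.

When $S$ is the spectrum of a field $k$ and $\OO$ is a filtered colimit of smooth $k$-algebras, we write $X(\OO)$ for the colimit of the sets $X(\Spec A)$ over all maps $A \to \OO$ from smooth $k$-algebras. This is functorial in $\OO$. It agrees with the notation for stalks, and it has its usual meaning when $X$ is a scheme of finite type.

Let $\Delta^n_S \subseteq \A^{n+1}_S$ be the hyperplane $\sum x_i = 1$. The cosimplicial space $\Delta^\bullet_S$ determines a colimit-preserving functor $K \mapsto |K|$ from simplicial sets to spaces. Two distinct facets of $\Delta^n_S$ meet in their common face, which is empty if $n = 1$. Thus $|\partial \Delta^n|$ is the union of the facets, and $|\partial \Delta^n| \to \Delta^n_S$ is a monomorphism.

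\subsection{Two classes of weak equivalences}

\begin{Def}[{\cite[\S 3]{Voe98}}] \label{closed-def}
We call a class $W$ of maps of spaces \emph{closed} if it satisfies the following conditions.
\begin{enumerate}
\item[(W1)] It contains the isomorphisms and the projections $X \times \A^1 \to X$, for all spaces $X$.
\item[(W2)] It has the two-out-of-three property.
\item[(W3)] If all transition maps of a filtered system $(X_j)$ lie in $W$, then so does each map $X_i \to \colim_j X_j$.
\item[(W4)] If $f \colon X \to Y$ lies in $W$, $g \colon X \to X'$ is any map, and one of $f, g$ is a monomorphism, then the pushout $X' \to X' \sqcup_X Y$ of $f$ lies in $W$.
\end{enumerate}
The class $\Wax$ of \emph{axiomatic equivalences} is the smallest closed class. We put $\Hax = \Spc[\Wax^{-1}]$.
\end{Def}

The \emph{motivic equivalences} are the $\A^1$-weak equivalences of simplicial sheaves defined in \cite[\S 3.2]{MV99}. We regard spaces as constant simplicial sheaves, write $\Wmot$ for the class of motivic equivalences of spaces, and put $\Hmot = \Spc[\Wmot^{-1}]$.

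\begin{thm}[\cite{MV99,Jar00,Bla01,Dug01a}] \label{MV-facts}
The motivic equivalences have the following properties.
\begin{enumerate}
\item They are the weak equivalences of a model structure on simplicial sheaves whose cofibrations are the monomorphisms. They include the stalkwise weak equivalences and the projections $X \times \A^1 \to X$, and are stable under filtered colimits. The homotopy category is equivalent to $\Hmot$ via the inclusion of spaces.
\item Let $\sPre$ be the left Bousfield localization of the projective model category of simplicial presheaves on $\Sm$ at the following maps: the projections $U \times \A^1 \to U$; the map from the empty presheaf to the empty scheme; and the map from the homotopy pushout of each elementary distinguished square to its last vertex. A map of $\sPre$ is a weak equivalence exactly when its sheafification is a motivic equivalence.
\item If $F$ is a space with $F(U) = F(U \times \A^1)$ for all $U \in \Sm$, then $\Hom(-,F)$ inverts $\Wmot$. \qed
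\end{enumerate}
\end{thm}

By the first item $\Wmot$ is closed, so $\Wax \subseteq \Wmot$. This gives the functor $L \colon \Hax \to \Hmot$.

For a group $\Gamma$, viewed as a constant sheaf, let $H^1(X,\Gamma)$ be the set of isomorphism classes of right $\Gamma$-torsors over $X$ in $\Spc$. The next lemma is standard.

\begin{lem} \label{torsors}
Let $S$ be the spectrum of a field. Every $\Gamma$-torsor over a smooth scheme is trivial, and $H^1(X,\Gamma)$ is the set of maps $X \to B\Gamma$ in the motivic homotopy category. In particular, $H^1(-,\Gamma)$ inverts $\Wmot$.
\end{lem}

\begin{proof}
Let $U$ be smooth and connected, with generic point $j \colon \eta \to U$. Connected \'etale $U$-schemes are irreducible, so $\Gamma = j_* \Gamma$ on the small Nisnevich site of $U$. For a torsor $P$, the map $P \to j_* j^* P$ is therefore locally, and hence globally, an isomorphism. Nisnevich covers of $\eta$ split, so $P$ has a section.

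The groupoid of torsors over $U$ is thus equivalent to the group $\Gamma$, and likewise over $U \times \A^1$. Hence $B\Gamma$ is $\A^1$-local. The remaining claims follow because $B\Gamma$ classifies torsors in the homotopy category for stalkwise equivalences \cite[\S 4.1]{MV99}.
\end{proof}

\subsection{Model structures on spaces}

A \emph{localizer} is a class of maps of spaces which has the two-out-of-three property, contains every map with the right lifting property against monomorphisms, and whose monomorphisms are stable under pushout and transfinite composition.

\begin{thm}[{Cisinski \cite[\S\S 3--4]{Cis02}}] \label{Cisinski}
Let $W$ be the localizer generated by a set $I$ of maps.
\begin{enumerate}
\item The class $W$ and the monomorphisms are the weak equivalences and cofibrations of a combinatorial model structure on $\Spc$.
\item This model structure is proper provided that every pullback of a map in $I$ along a fibration lies in $W$.
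\end{enumerate}
Moreover, the localizer $W_0$ generated by all projections $X \times \A^1 \to X$ is generated by a set, and its model structure is proper. \qed
\end{thm}

\begin{lem} \label{closed-localizer}
Every closed class $W$ is a localizer. In particular, $W_0 \subseteq \Wax$.
\end{lem}

\begin{proof}
Stability under pushout is part of (W4). Stability under transfinite composition follows from (W2) and (W3) by induction. Let $p \colon X \to Y$ have the right lifting property against monomorphisms. Then $p$ has a section $s$. Lifting against $X \sqcup X \to X \times \A^1$ gives a homotopy $h \colon X \times \A^1 \to X$ from $\id_X$ to $e = sp$. Both end inclusions $X \to X \times \A^1$ lie in $W$, hence so do $h$ and $e$. The colimit of $X \xrightarrow{e} X \xrightarrow{e} \cdots$ is $Y$, with structure maps $p$. Thus $p \in W$ by (W3).
\end{proof}

For any localizer which contains $W_0$ and is generated by a set, $X \times \Delta^\bullet_S$ is a cosimplicial frame on $X$. In particular, $K \mapsto X \times |K|$ is a left Quillen functor. Homotopy colimits over a poset $J$ are therefore given, in all of these model structures, by the same formula
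\[
\hocolim_J X = \int^{j \in J} X_j \times |N(j/J)^{\mathrm{op}}|.
\]
This functor preserves objectwise weak equivalences, and is unchanged up to $W_0$ by restriction to a homotopy cofinal subposet \cite[Ch.~19]{Hir03}. It also preserves colimits of diagrams. We write $t_X \colon \hocolim X \to \colim X$ for the natural map. It lies in $W_0$ if $X$ is projectively cofibrant, or if $X$ is constant and $J$ has contractible nerve.

\section{Comparison of the two homotopy theories} \label{sec-comparison}

In this section we construct the axiomatic model structure and show that the two theories agree on spaces built from smooth schemes. We then record the property of fixed points which will separate them.

\subsection{The axiomatic model structure}

Theorem \ref{Cisinski} does not apply directly to $\Wax$, since (W3) allows transition maps which are not monomorphisms. We account for these by means of the maps $t_X$.

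\begin{lem} \label{telescope}
If $\lambda$ is a non-zero ordinal and $X \colon \lambda \to \Spc$ is a diagram, then $t_X \in \Wax$.
\end{lem}

\begin{proof}
For $\alpha < \lambda$, define a diagram $X^\alpha$ by $X^\alpha_\beta = X_{\max(\alpha,\beta)}$, and put $Y_\alpha = \hocolim X^\alpha$. For $\alpha \leq \alpha'$, the map $X^\alpha \to X^{\alpha'}$ is an isomorphism on the homotopy cofinal subposet $\{\beta \geq \alpha'\}$. Hence $Y_\alpha \to Y_{\alpha'}$ lies in $W_0$. The colimit of the diagrams $X^\alpha$ is the constant diagram at $\colim X$. By naturality, $t_X$ factors as
\[
\hocolim X = Y_0 \longrightarrow \colim_\alpha Y_\alpha \longrightarrow \colim X,
\]
where the second map is $t$ for this constant diagram. The first map lies in $\Wax$ by (W3), and the second lies in $W_0$.
\end{proof}

\begin{thm} \label{model-structure}
The axiomatic equivalences are the weak equivalences of a proper combinatorial model structure on $\Spc$ whose cofibrations are the monomorphisms. They are stable under filtered colimits in the arrow category.
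\end{thm}

\begin{proof}
By \cite[Prop.~7.3]{Dug01b}, there is a regular cardinal $\kappa$ such that $W_0$ is stable under $\kappa$-filtered colimits. Comparison with a projectively cofibrant replacement shows that $t_X \in W_0$ for every diagram $X$ on a $\kappa$-directed poset.

For each infinite regular cardinal $\lambda < \kappa$, the category $\Spc^\lambda$ is locally $\kappa$-presentable. Let $W_1$ be the localizer generated by $W_0$ and by the maps $t_X$, where $X$ ranges over the $\kappa$-presentable objects of these categories. It is generated by a set, and $W_1 \subseteq \Wax$ by Lemmas \ref{closed-localizer} and \ref{telescope}.

We claim that $t_X \in W_1$ for every diagram $X$ indexed by an infinite regular cardinal $\lambda$. If $\lambda \geq \kappa$, then $\lambda$ is $\kappa$-directed and $t_X \in W_0$. If $\lambda < \kappa$, then $X$ is a $\kappa$-directed colimit of $\kappa$-presentable diagrams $X^i$, and $t_X$ is the colimit of the maps $t_{X^i} \in W_1$. Now $W_1$ is stable under $\kappa$-directed colimits, since these agree with homotopy colimits up to $W_0$. This proves the claim.

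It follows that $W_1$ is stable under colimits indexed by regular cardinals. By cofinality it is stable under colimits of all well-ordered chains, and hence under all filtered colimits \cite[1.5--1.7]{AR94}. This implies (W3). Condition (W4) holds in any model category in which all objects are cofibrant and the cofibrations are the monomorphisms. So $W_1$ is closed, and $W_1 = \Wax$.

For properness we apply Theorem \ref{Cisinski}(2). A fibration for $W_1$ is a fibration for $W_0$, so the generators of $W_0$ satisfy the criterion. Colimits in $\Spc$ are stable under pullback. Hence the pullback of $t_X$ along any map $Z \to \colim X$ is $t_{X'}$, where $X'_\alpha = X_\alpha \times_{\colim X} Z$. This map lies in $W_1$ by the claim.
\end{proof}

\begin{rmk}
Consequently, $\Wax$ does not change if one adds to Definition \ref{closed-def} stability under retracts or under filtered colimits of arrows. The same is true of products with a space $Z$, because the maps $f$ with $Z \times f \in \Wax$ form a closed class. Our results therefore apply to these variants of the axioms as well.
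\end{rmk}

\subsection{Smoothly generated spaces}

\begin{Def}
An \emph{elementary colimit} is a filtered colimit, or the pushout of a span one of whose legs is a monomorphism. The \emph{smoothly generated} spaces form the smallest class which contains $\Sm$ and is closed under isomorphisms and elementary colimits.
\end{Def}

By Theorems \ref{MV-facts} and \ref{model-structure}, elementary colimits are homotopy colimits in both theories.

\begin{prop} \label{approximation}
There are a functor $Q \colon \Spc \to \Spc$ and a natural transformation $\varepsilon \colon Q \Rightarrow \id$ such that:
\begin{enumerate}
\item every $QX$ is smoothly generated;
\item every $\varepsilon_X$ is a motivic equivalence;
\item $Q$ sends motivic equivalences to axiomatic equivalences;
\item if $X$ is smoothly generated, then $\varepsilon_X$ is an axiomatic equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
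Let $R \colon \sPre \to \Spc$ be the left adjoint with $R(U \times \Delta^n) = U \times \Delta^n_S$. On presheaves of sets it is sheafification, so $RX = X$ for a space $X$. Since $R(U \times K) = U \times |K|$, it is left Quillen from the projective model structure to the axiomatic one. Its derived functor inverts the maps listed in Theorem \ref{MV-facts}(2). For the first two kinds this is clear, and for the third it holds because elementary distinguished squares are pushouts along monomorphisms in $\Spc$. Thus $R$ is left Quillen on the localization $\sPre$.

The small object argument gives a functorial trivial fibration $cX \to X$, where $cX$ is a cell complex on the maps $U \times \partial\Delta^n \to U \times \Delta^n$. Let $\varepsilon_X \colon QX \to X$ be its image under $R$. Item (3) follows from Ken Brown's lemma. The spaces $U \times |K|$ with $K$ finite are smoothly generated, by induction on the dimension of $K$ and on its number of cells. Attaching the cells of $cX$ one at a time then gives (1).

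For (2), let $R'$ be the colimit-preserving functor from $\sPre$ to simplicial sheaves with $R'(U \times \Delta^n) = U \times \Delta^n \times \Delta^n_S$. The projections define natural maps
\[
F^\sharp \longleftarrow R'F \longrightarrow RF,
\]
where $F^\sharp$ is the sheafification of $F$. Each of the three functors sends $U \times \partial\Delta^n \to U \times \Delta^n$ to the inclusion of a union of facets, which is a monomorphism. Both maps are motivic equivalences for $F = U \times \Delta^n$. By the gluing lemma and the same induction as before, they are motivic equivalences for every cell complex $F$. When $F$ is a space, both are identities. Naturality with respect to $cX \to X$ and two-out-of-three now give (2).

For (4), call $X$ \emph{good} if $\varepsilon_X \in \Wax$. Equivalently, $RF \to X$ lies in $\Wax$ for one, and then for every, weak equivalence $F \to X$ in $\sPre$ with $F$ cofibrant. Smooth schemes are cofibrant in $\sPre$, so they are good. Let $X$ be an elementary colimit of good spaces $X_j$, and choose a projectively cofibrant replacement $(F_j) \to (X_j)$ of this diagram in $\sPre$. As $X$ is a motivic homotopy colimit, $\colim F_j \to X$ is a weak equivalence with cofibrant source. The diagram $(RF_j)$ is a projectively cofibrant replacement of $(X_j)$ in the axiomatic model structure. As $X$ is also an axiomatic homotopy colimit, $R(\colim F_j) = \colim RF_j \to X$ lies in $\Wax$. So $X$ is good.
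\end{proof}

\begin{thm} \label{coreflective}
If $A$ is smoothly generated, then $L \colon \Hax(A,X) \to \Hmot(A,X)$ is bijective for every space $X$. The functor $Q$ induces a fully faithful left adjoint of $L$. Its essential image consists of the spaces isomorphic in $\Hax$ to smoothly generated ones.
\end{thm}

\begin{proof}
By Proposition \ref{approximation}, $Q$ induces a functor $\Hmot \to \Hax$, and $\varepsilon$ induces a natural transformation $QL \Rightarrow \id$ and a natural isomorphism $LQ \cong \id$. Since $\varepsilon_A$ is invertible in $\Hax$, naturality shows that $\phi \mapsto \varepsilon_X \circ Q\phi \circ \varepsilon_A^{-1}$ is inverse to the map in the statement. Taking $A = QY$ gives natural bijections
\[
\Hax(QY,X) \cong \Hmot(QY,X) \cong \Hmot(Y,X).
\]
The unit of this adjunction is $\varepsilon^{-1}$, so $Q$ is fully faithful. Items (1) and (4) of Proposition \ref{approximation} identify its essential image.
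\end{proof}

\subsection{Fixed points}

\begin{lem} \label{fixed-points}
Let $G$ be a finitely generated group or a profinite group. The functor $X \mapsto X^G$ on $G$-sets, which in the profinite case are required to have open stabilizers, preserves finite limits and elementary colimits.
\end{lem}

\begin{proof}
The claim about limits is clear. The pushout of an inclusion $X \subseteq X'$ along $X \to Y$ is the $G$-set $Y \sqcup (X' \setminus X)$. Its fixed set is $Y^G \sqcup (X'^G \setminus X^G)$, as required.

For a filtered system, $\colim X_j^G \to (\colim X_j)^G$ is injective. Let $x \in X_j$ represent a fixed element. Choose a finite set of generators of $G$, or in the profinite case a finite set of coset representatives for the stabilizer of $x$. The equations $\sigma x = x$, for $\sigma$ in this set, all hold at some later stage. At that stage the image of $x$ is fixed by $G$.
\end{proof}

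\section{Failure of the Whitehead theorem} \label{sec-whitehead}

Let $a \colon \Spc \to \Spc$ send a space to its \'etale sheafification, regarded again as a Nisnevich sheaf. We will see that $a$ preserves axiomatic equivalences but not motivic ones.

\begin{prop} \label{etale}
The functor $a$ preserves finite limits, elementary colimits and axiomatic equivalences. Every smoothly generated space is an \'etale sheaf.
\end{prop}

\begin{proof}
Let $U \in \Sm$ and $u \in U$, and let $G_u$ be the absolute Galois group of the residue field. \'Etale sheafification commutes with restriction to the small \'etale site of $U$, and does not change geometric stalks. The sections of an \'etale sheaf over a henselian local scheme are the Galois invariants of its stalk at the closed point \cite[Exp.~VII \S 5, Exp.~VIII]{SGA4}. Hence, naturally in $X$,
\[
(aX)(\OO^h_{U,u}) = X(\OO^{sh}_{U,u})^{G_u}.
\]
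The geometric stalk $X(\OO^{sh}_{U,u})$ is a $G_u$-set with open stabilizers. As a filtered colimit of Nisnevich stalks, it preserves colimits and finite limits in $X$. By Lemma \ref{fixed-points}, $a$ preserves finite limits and elementary colimits.

Smooth schemes are \'etale sheaves, so $X \to aX$ is an isomorphism for all smoothly generated $X$. Moreover, $a$ preserves monomorphisms and $a(X \times \A^1) = aX \times \A^1$. The maps $f$ with $af \in \Wax$ therefore form a closed class, which must contain $\Wax$.
\end{proof}

Choose a prime $\ell$ for which the open subscheme $S[1/\ell]$ is non-empty. Let $U = \Gm \times S[1/\ell]$, let $\pi \colon U \to U$ be the $\ell$-th power map, and let $B \subseteq U$ be the image of $\pi$ in $\Spc$. Since $\pi$ is an \'etale cover, $aB = U$.

\begin{lem} \label{no-retraction}
The map $\Sigma^\infty_+ B \to \Sigma^\infty_+ U$ has no retraction in the usual stable motivic homotopy category $\SH(S)$.
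\end{lem}

\begin{proof}
The \v{C}ech nerve $N_\bullet$ of $\pi$ is a simplicial smooth scheme, and $N_\bullet \to B$ is a stalkwise equivalence. So it suffices to treat $N_\bullet \to U$. Pullback functors between the categories $\SH$ preserve homotopy colimits, and act on smooth schemes by base change. By passing to a geometric point of $S[1/\ell]$, we may thus assume that $S$ is the spectrum of an algebraically closed field.

Motivic cohomology is then represented in $\SH(S)$; see \cite[\S 6.1]{Voe98} and \cite{Voe10}. In weight zero it is Nisnevich cohomology with constant coefficients. A retraction would therefore make
\[
H^1_{\mathrm{Nis}}(\Gm,\Z/\ell) \to H^1_{\mathrm{Nis}}(N_\bullet,\Z/\ell)
\]
surjective. The source vanishes by Lemma \ref{torsors}. On the other hand, $N_\bullet$ is the bar construction for the action of $\mu_\ell \cong \Z/\ell$ on the connected scheme $\Gm$. By the same lemma and the spectral sequence of a simplicial scheme, the target is $\Hom(\Z/\ell,\Z/\ell) \neq 0$.
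\end{proof}

The \emph{cone} of a map $X \to Y$ is the pushout of $* \sqcup Y \leftarrow X \sqcup X \to X \times \A^1$, pointed by $*$. It is a homotopy pushout of $* \leftarrow X \to Y$ in both theories. Cones and smash products are built from finite products and elementary colimits, so $a$ preserves them.

\begin{thm} \label{whitehead-fails}
The cone $C$ of $\varepsilon_B \colon QB \to B$ has the following properties.
\begin{enumerate}
\item The map $C \to *$ is a motivic equivalence. For every $V \in \Sm$, the derived mapping space $\Map(V,C)$ is contractible in both theories.
\item For no $n \geq 0$ is $(\PP^1)^{\wedge n} \wedge C$ isomorphic to $*$ in $\Hax$.
\end{enumerate}
\end{thm}

\begin{proof}
The map $C \to *$ is a motivic equivalence because $\varepsilon_B$ is one. By Theorem \ref{coreflective}, $\Hax(V \times |K|, C)$ is then a point for every finite simplicial set $K$. This is the set of homotopy classes of maps from $K$ to the axiomatic mapping space $\Map(V,C)$, which proves (1).

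Suppose that (2) fails for some $n$. By Theorem \ref{model-structure}, the map $(\PP^1)^{\wedge n} \wedge C \to *$ lies in $\Wax$. By Proposition \ref{etale}, so does $(\PP^1)^{\wedge n} \wedge aC \to *$. It follows that $\Sigma^\infty aC = 0$ in $\SH(S)$. But $aQB = QB$ and $aB = U$, so $aC$ is the cone of the composite $QB \to B \to U$. Thus $\Sigma^\infty_+ B \to \Sigma^\infty_+ U$ is an isomorphism, contradicting Lemma \ref{no-retraction}.
\end{proof}

\begin{cor} \label{not-equivalence}
The inclusion $\Wax \subseteq \Wmot$ is strict, and $L$ is not full, not faithful and not conservative.
\end{cor}

\begin{proof}
The map $C \to *$ is invertible in $\Hmot$ but not in $\Hax$. For the same reason, the identity and the constant endomorphism of $C$ agree in $\Hmot$ but not in $\Hax$.

If $L$ were full, the inverse of $\varepsilon_B$ in $\Hmot$ would lift to a map $\phi \colon B \to QB$ in $\Hax$. By Theorem \ref{coreflective}, $\phi \circ \varepsilon_B$ would be the identity in $\Hax$. Since $a$ induces an endofunctor of $\Hax$, the map $a\phi$ would be a retraction of $QB \to U$. This again contradicts Lemma \ref{no-retraction}.
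\end{proof}

\section{Invariants of axiomatic homotopy types} \label{sec-invariants}

From now on, $S$ is the spectrum of a field $k$. We obtain invariants of objects of $\Hax$ by evaluating motivic invariants at fixed points.

\subsection{Detectors}

\begin{Def}
Let $\OO$ be the henselian local ring of a smooth $k$-scheme at some point; for example, $\OO$ may be a function field. Let a finitely generated group $G$ act on $\OO$ by $k$-automorphisms. A \emph{detector} for this action consists of a functor $H \colon \Spc^{\mathrm{op}} \to \mathsf{Set}$ which inverts $\Wmot$, a set $D$, and pairings
\[
\langle -,- \rangle \colon X(\OO)^G \times H(X) \to D
\]
such that $\langle fx,\beta \rangle = \langle x,f^*\beta \rangle$ for all maps $f$ of spaces. For $\alpha \in H(X)$, we say that $(X,\alpha)$ \emph{realizes} an element $\delta \in D$ if $\langle x,\alpha \rangle = \delta$ for some $x \in X(\OO)^G$.
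\end{Def}

\begin{prop} \label{detector}
Fix a detector and an element $\delta \in D$.
\begin{enumerate}
\item Let $W_\delta$ be the class of motivic equivalences $f \colon X \to Y$ such that $(X,f^*\beta)$ realizes $\delta$ whenever $(Y,\beta)$ does. Then $W_\delta$ is closed.
\item If $\phi \colon X \to Y$ is a map in $\Hax$ and $(X,\phi^*\beta)$ realizes $\delta$, then so does $(Y,\beta)$.
\item If $X$ is smoothly generated and $(X,\alpha)$ realizes $\delta$, then so does $(V,f^*\alpha)$ for some map $f \colon V \to X$ with $V \in \Sm$.
\end{enumerate}
\end{prop}

\begin{proof}
We use two observations.
\begin{enumerate}
\item[(a)] For a map of spaces $f \colon X \to Y$, if $(X,f^*\beta)$ realizes $\delta$, then so does $(Y,\beta)$.
\item[(b)] If $Y$ is an elementary colimit of spaces $Y_j$ and $(Y,\beta)$ realizes $\delta$, then so does some $(Y_j,\beta|_{Y_j})$.
\end{enumerate}
The first holds by definition. The second follows from Lemma \ref{fixed-points}, since stalks preserve colimits and monomorphisms. Item (3) follows from (b) by induction.

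We now check the axioms for $W_\delta$, recalling that they hold for $\Wmot$. The maps in (W1) have sections, so they lie in $W_\delta$ by (a).

For (W2), the class is evidently closed under composition. Suppose that $f \colon X \to Y$ and $g \colon Y \to Z$ are motivic equivalences with $gf \in W_\delta$. By (a), for each $\gamma \in H(Z)$, either all or none of the pairs $(X,f^*g^*\gamma)$, $(Y,g^*\gamma)$, $(Z,\gamma)$ realize $\delta$. Every element of $H(Y)$ has the form $g^*\gamma$, so both $f$ and $g$ lie in $W_\delta$.

For (W3), suppose that $(\colim X_j,\beta)$ realizes $\delta$, and fix an index $i$. By (b) and (a), the restriction of $\beta$ to some $X_j$ receiving a transition map from $X_i$ realizes $\delta$. Since that transition map lies in $W_\delta$, so does the restriction to $X_i$.

For (W4), suppose that $(X' \sqcup_X Y,\beta)$ realizes $\delta$. By (b) and (a), so does the restriction of $\beta$ to $X'$ or to $Y$. In the second case the restriction to $X$ realizes $\delta$, since $f \in W_\delta$, and then so does the restriction to $X'$. This proves (1).

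In particular $\Wax \subseteq W_\delta$. A map in $\Hax$ is a composite of maps of spaces and inverses of maps in $\Wax$, so (2) follows from (a).
\end{proof}

As a first application, we show that Theorem \ref{coreflective} does not extend from smooth to singular varieties.

\begin{thm} \label{singular-surface}
Suppose that $k$ has characteristic different from $2$. Let $X$ be the open subset of the quadric cone $\{rt = s^2\} \subseteq \A^3$ on which $(1-r)(1-s)(1-t)$ is invertible. Then $X$ is not isomorphic in $\Hax$ to a smoothly generated space. In particular, $\varepsilon_X \notin \Wax$.
\end{thm}

\begin{proof}
The scheme $X$ is closed in $\Gm^3$, so $X(V \times \A^1) = X(V)$ for smooth $V$. By Theorem \ref{MV-facts}(3), the functor $H = \Hom(-,X)$ inverts $\Wmot$. Let $\OO$ be the henselization of $k[x,y]$ at the origin, with maximal ideal $\mathfrak{n}$, and let $G = \{\pm 1\}$ act by scalar multiplication on $x$ and $y$. We obtain a detector with $D = X(\OO)$ and $\langle z,\alpha \rangle = \alpha(z)$. The pair $(X,\id)$ realizes the point $\delta = (x^2,xy,y^2)$.

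Suppose that $X$ is isomorphic in $\Hax$ to a smoothly generated space. By Proposition \ref{detector}(2) and (3), we can write $\delta = f \circ z$, where $V$ is smooth, $f \colon V \to X$ is a morphism, and $z \colon \Spec \OO \to V$ is $G$-invariant. Let $v \in V(k)$ be the image of the closed point, and let $\mathfrak{m} \subseteq \OO_{V,v}$ be the maximal ideal. Invariant elements of $\mathfrak{n}$ lie in $\mathfrak{n}^2$, so $z$ induces a linear map
\[
\mathfrak{m}/\mathfrak{m}^2 \to \mathfrak{n}^2/\mathfrak{n}^3.
\]
It sends the classes $\bar r, \bar s, \bar t$ of $f^*r, f^*s, f^*t$ to $x^2, xy, y^2$. Hence these classes are linearly independent. But they satisfy $\bar r \bar t = \bar s^2$ in the associated graded ring of $\OO_{V,v}$, which is the symmetric algebra on $\mathfrak{m}/\mathfrak{m}^2$. This is a contradiction.
\end{proof}

\subsection{Monodromy and quotients of the affine line}

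For the rest of the paper, $k$ has characteristic zero. Let a finitely generated group $G$ act on the function field $K$ of a smooth connected $k$-scheme, and let $\Gamma$ be any group. Given a $\Gamma$-torsor $P \to X$ and a point $x \in X(K)^G$, choose $p \in P(K)$ above $x$. The fibre of $P(K)$ over $x$ is a free transitive right $\Gamma$-set, and the actions of $G$ and $\Gamma$ on it commute. Hence the equation
\[
\sigma p = p \, \rho(\sigma)
\]
defines a homomorphism $\rho \colon G \to \Gamma$. Its conjugacy class is independent of $p$, and we call it the \emph{monodromy} of $P$ at $x$. By Lemma \ref{torsors}, monodromy is a detector with $H = H^1(-,\Gamma)$.

\begin{lem} \label{trivial-monodromy}
Suppose that $K^G = k$. If $X$ is a $k$-scheme of finite type or a smoothly generated space, then every torsor over $X$ has trivial monodromy at every point of $X(K)^G$.
\end{lem}

\begin{proof}
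By Proposition \ref{detector}(3), it suffices to treat schemes. An invariant $K$-point of a scheme lies in an affine open subscheme and has coordinates in $K^G$, so it comes from a $k$-point. The torsor has a $k$-point above this one, whose image in $P(K)$ is fixed by $G$.
\end{proof}

A finitely generated subgroup $\Lambda \subseteq k$ acts freely on the space $\A^1$ by translation. Let $T_\Lambda = \A^1/\Lambda$ be the quotient in $\Spc$, and let $P_\Lambda$ denote the torsor $\A^1 \to T_\Lambda$.

\begin{thm} \label{tori}
Let $\Lambda, \Lambda' \subseteq k$ be finitely generated subgroups. Then
\[
\Hmot(T_\Lambda,T_{\Lambda'}) \cong \Hom(\Lambda,\Lambda'),
\]
and a homomorphism comes from a map in $\Hax$ if and only if it is multiplication by an element of $k$. Consequently, $T_\Lambda$ and $T_{\Lambda'}$ are isomorphic in $\Hmot$ if and only if $\Lambda$ and $\Lambda'$ have the same rank, and in $\Hax$ if and only if $\Lambda' = c\Lambda$ for some $c \in k^\times$.
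\end{thm}

\begin{proof}
Since the action is free, the Borel construction $E\Lambda \times_\Lambda \A^1$ is stalkwise equivalent to $T_\Lambda$. Its projection to $B\Lambda$ is a motivic equivalence in each simplicial degree, and hence a motivic equivalence. By Lemma \ref{torsors}, $\phi \mapsto \phi^* P_{\Lambda'}$ identifies $\Hmot(T_\Lambda,T_{\Lambda'})$ with $H^1(T_\Lambda,\Lambda')$. A torsor over $T_\Lambda$ is a $\Lambda$-equivariant torsor over $\A^1$. Every $\Lambda'$-torsor over $\A^1$ is trivial, with automorphism group $\Lambda'$. So each element of $H^1(T_\Lambda,\Lambda')$ is induced from $P_\Lambda$ along a unique homomorphism $h \colon \Lambda \to \Lambda'$. This identification respects composition.

If $c\Lambda \subseteq \Lambda'$, then $t \mapsto ct$ defines a map of spaces $T_\Lambda \to T_{\Lambda'}$, which corresponds to multiplication by $c$. Conversely, suppose that $h$ comes from a map $\phi$ in $\Hax$. We may assume that $\Lambda \neq 0$. Let $G = \Lambda$ act on $K = k(t)$ by $t \mapsto t + \lambda$. The class of $t$ in $T_\Lambda(K) = K/\Lambda$ is fixed. The monodromy of $P_\Lambda$ there is the identity, so that of $\phi^* P_{\Lambda'}$ is $h$. By Proposition \ref{detector}(2), $P_{\Lambda'}$ also has monodromy $h$ at some fixed point. In other words, there is an $f \in k(t)$ with
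\[
f(t+\lambda) = f(t) + h(\lambda) \qquad \text{for all } \lambda \in \Lambda.
\]
The derivative of $f$ is a periodic rational function, hence a constant $c$. Thus $f(t) = ct + b$ for some $b \in k$, and $h(\lambda) = c\lambda$.
\end{proof}

\begin{example} \label{nodal}
Let $N$ be the smoothly generated space obtained from $\A^1$ by identifying $0$ and $1$, and let $\nu \colon N \to T_\Z$ be the evident map. The pullback of $P_\Z$ along $\nu$ is an infinite chain of affine lines, which is the realization of a contractible simplicial set. So $\nu$ is obtained from an equivariant motivic equivalence by passing to quotients of free actions, and is itself a motivic equivalence. On the other hand, $k(t)^\Z = k$ and $P_\Z$ has non-trivial monodromy. By Lemma \ref{trivial-monodromy} and Proposition \ref{detector}, $\nu$ is not an axiomatic equivalence.
\end{example}

\subsection{Equivalences of bounded dimension}

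We say that a space has \emph{dimension at most $d$} if it is a quotient of a coproduct of smooth schemes of dimension at most $d$. For example, $T_\Lambda$ has dimension at most $1$. We now find an action for which no space of dimension at most $d$ has non-trivial monodromy.

Fix $d \geq 0$, and put $n = d+2$, $G = \SL_n(\Z)$ and $K = k(\SL_n)$. The group $G$ is finitely generated, and acts on $K$ by $(\sigma f)(g) = f(g\sigma)$. Let $\Omega$ be an algebraically closed extension of $K$ of countably infinite transcendence degree. Write $\bar k$ and $\bar K$ for the algebraic closures of $k$ and $K$ in $\Omega$, and put $K' = \bar k K = \bar k(\SL_n)$. As $G$ is Zariski dense in $\SL_n$, we have $K^G = k$ and $K'^G = \bar k$.

\begin{lem} \label{primitive}
If $\bar k \subseteq F \subseteq K'$ is a $G$-stable subfield of transcendence degree $e \leq d$ over $\bar k$, then $F = \bar k$.
\end{lem}

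\begin{proof}
Let $\mathfrak{g} \cong \mathfrak{sl}_n(\bar k)$ be the Lie algebra of right-invariant vector fields. The $\bar k$-derivations of $K'$ form the vector space $K' \otimes_{\bar k} \mathfrak{g}$, on which $G$ acts through the first factor. Those which vanish on $F$ form a $G$-stable subspace of codimension $e$, closed under brackets. Its reduced row echelon basis, with respect to a basis of $\mathfrak{g}$, is unique and hence fixed by $G$. The subspace is therefore $K' \otimes \mathfrak{h}$ for a Lie subalgebra $\mathfrak{h} \subseteq \mathfrak{g}$ of codimension $e \leq n-2$.

Suppose that $e > 0$. The stabilizer of a proper non-zero subspace of $\bar k^n$ has codimension at least $n-1$, so $\mathfrak{h}$ acts irreducibly on $\bar k^n$. It is then semisimple \cite[\S 19.1]{Hum72}, and $\mathfrak{g} = \mathfrak{h} \oplus M$ for an $\mathfrak{h}$-module $M$ of dimension $e$. The kernel of $\mathfrak{h} \to \mathfrak{gl}(M)$ is a proper ideal of the simple algebra $\mathfrak{g}$, hence zero. Thus $n^2 - 1 \leq e^2 + e \leq (n-2)(n-1)$, which is false. So $e = 0$.
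\end{proof}

A \emph{support} of a subgroup $\Sigma \subseteq \Aut(\Omega/\bar k)$ is an algebraically closed subfield $E \subseteq \Omega$, containing $\bar k$ and of finite transcendence degree over it, such that $\Aut(\Omega/E) \subseteq \Sigma$. The next lemma is a form of elimination of imaginaries for algebraically closed fields (cf~\cite{Poi83}). We include a proof for completeness.

\begin{lem} \label{support}
If $\Sigma$ contains $\Aut(\Omega/\bar k(w))$ for some tuple $w \in \Omega^m$, then $\Sigma$ has a least support.
\end{lem}

\begin{proof}
Call an irreducible closed subvariety $Z \subseteq \A^m_\Omega$ \emph{admissible} if it is defined over an algebraically closed subfield $E'$, of finite transcendence degree over $\bar k$, such that every point of $Z(\Omega)$ generic over $E'$ lies in the orbit $\Sigma w$. For instance, $\{w\}$ is admissible. Fix an admissible $Z$ of maximal dimension, together with such a field $E'$.

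Let $E$ be any support. Choose $b \in Z(\Omega)$ generic over $EE'$, and let $Z' \supseteq Z$ be the locus of $b$ over $E$. The points of $Z'$ generic over $E$ are the conjugates of $b$ under $\Aut(\Omega/E) \subseteq \Sigma$. Since $b \in \Sigma w$, the variety $Z'$ is admissible, and so $Z' = Z$. Thus the smallest field of definition of $Z$ lies in every support, and hence in their intersection $E_0$.

It remains to see that $E_0$ is a support. Let $g \in \Aut(\Omega/E_0)$, so that $gZ = Z$. Choose $b \in Z(\Omega)$ generic over the compositum of $E'$ and $g^{-1}E'$. Both $b$ and $gb$ are generic over $E'$, so $b = h_1 w$ and $gb = h_2 w$ with $h_1,h_2 \in \Sigma$. Then $h_2^{-1} g h_1$ fixes $w$ and so lies in $\Sigma$. Hence $g \in \Sigma$.
\end{proof}

\begin{prop} \label{low-dimension}
If $X$ has dimension at most $d$, then every $\Gamma$-torsor $P$ over $X$ has trivial monodromy at every point of $X(K)^G$.
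\end{prop}

\begin{proof}
Let $p \in P(K)$ satisfy $\sigma p = p\,\rho(\sigma)$ for all $\sigma \in G$. We use the same letter for its image in $P(\Omega)$. This set is a filtered colimit of stalks of $P$, so $\Gamma$ acts freely on it. Let $\Sigma$ be the stabilizer of $p$ in $\Aut(\Omega/\bar k)$.

By Lemma \ref{torsors}, $P$ becomes trivial over the smooth schemes which cover $X$, so it also has dimension at most $d$. Hence $p$ comes from a $K$-point of a smooth affine scheme of dimension at most $d$. Taking $w$ to be the coordinates of that point, Lemma \ref{support} shows that $\Sigma$ has a least support $E$. It lies in the algebraic closure of $\bar k(w)$. In particular, $E \subseteq \bar K$, and $E$ has transcendence degree at most $d$ over $\bar k$.

Suppose that $g \in \Aut(\Omega/\bar k)$ restricts on $K$ to an element $\sigma \in G$. Then $gp = p\,\rho(\sigma)$ has the same stabilizer as $p$. So $g$ normalizes $\Sigma$, and $gE = E$. Such a $g$ exists for each $\sigma \in G$. Moreover, each element of $\Gal(\bar K/K')$ extends to such a $g$, with $\sigma = 1$. The first fact shows that $F = E \cap K'$ is $G$-stable. The second shows that the minimal polynomial over $K'$ of any element of $E$ has coefficients in $F$, so that $E$ is algebraic over $F$.

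By Lemma \ref{primitive} we have $F = \bar k$, and hence $E = \bar k$. Thus all of $\Aut(\Omega/\bar k)$ fixes $p$, and $\rho$ is trivial.
\end{proof}

\begin{thm} \label{no-repair}
Let $k$ have characteristic zero and let $d \geq 0$. Let $W^{(d)}$ be the smallest closed class containing every motivic equivalence whose target is smoothly generated, is a $k$-scheme of finite type, or has dimension at most $d$. Then $W^{(d)} \neq \Wmot$. More precisely, if $Y$ is the quotient space $\SL_{d+2}/\SL_{d+2}(\Z)$, then $\varepsilon_Y \notin W^{(d)}$.
\end{thm}

\begin{proof}
Consider the monodromy detector for $G$ and $K$ as above, with $\Gamma = G$. Let $\delta$ be the conjugacy class of the identity homomorphism. By Lemma \ref{trivial-monodromy} and Proposition \ref{low-dimension}, no torsor over any of the listed targets realizes $\delta$. The generators of $W^{(d)}$ therefore lie in $W_\delta$, and $W^{(d)} \subseteq W_\delta$ by Proposition \ref{detector}(1).

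The group $G$ acts freely on $\SL_n$ by right translation, so $\SL_n \to Y$ is a $G$-torsor. The generic point $\xi \in \SL_n(K)$ satisfies $\sigma\xi = \xi\sigma$, so this torsor realizes $\delta$. Its pullback to the smoothly generated space $QY$ does not, by Lemma \ref{trivial-monodromy}. Hence the motivic equivalence $\varepsilon_Y$ lies outside $W_\delta$.
\end{proof}

\begin{thebibliography}{ACCRS26}

\bibitem[AR94]{AR94} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem[ACCRS26]{ACCRS26} S.~Awodey, E.~Cavallo, T.~Coquand, E.~Riehl and C.~Sattler, \emph{The equivariant model structure on cartesian cubical sets}, Adv. Math. \textbf{495} (2026), 110965.

\bibitem[Bla01]{Bla01} B.~Blander, \emph{Local projective model structures on simplicial presheaves}, $K$-Theory \textbf{24} (2001), 283--301.

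\bibitem[CS25]{CS25} E.~Cavallo and C.~Sattler, \emph{Relative elegance and Cartesian cubes with one connection}, Canad. J. Math. (2025), arXiv:2211.14801.

\bibitem[Cis02]{Cis02} D.-C.~Cisinski, \emph{Th\'eories homotopiques dans les topos}, J. Pure Appl. Algebra \textbf{174} (2002), 43--82.

\bibitem[Cis06]{Cis06} D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque \textbf{308} (2006).

\bibitem[Del09]{Del09} P.~Deligne, \emph{Voevodsky's lectures on motivic cohomology 2000/2001}, Algebraic topology, Abel Symp. 4, Springer, 2009, arXiv:0805.4436.

\bibitem[DI85]{DI85} P.~Donato and P.~Iglesias, \emph{Exemples de groupes diff\'eologiques: flots irrationnels sur le tore}, C. R. Acad. Sci. Paris S\'er. I \textbf{301} (1985), 127--130.

\bibitem[Dug01a]{Dug01a} D.~Dugger, \emph{Universal homotopy theories}, Adv. Math. \textbf{164} (2001), 144--176.

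\bibitem[Dug01b]{Dug01b} D.~Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. \textbf{164} (2001), 177--201.

\bibitem[Hir03]{Hir03} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Hum72]{Hum72} J.~E.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Grad. Texts in Math. 9, Springer, 1972.

\bibitem[Jar00]{Jar00} J.~F.~Jardine, \emph{Motivic symmetric spectra}, Doc. Math. \textbf{5} (2000), 445--552.

\bibitem[MV99]{MV99} F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[Poi83]{Poi83} B.~Poizat, \emph{Une th\'eorie de Galois imaginaire}, J. Symbolic Logic \textbf{48} (1983), 1151--1170.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 2, Lecture Notes in Math. 270, Springer, 1972.

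\bibitem[Voe98]{Voe98} V.~Voevodsky, \emph{$\A^1$-homotopy theory}, Doc. Math., Extra Vol. ICM I (1998), 579--604.

\bibitem[Voe10]{Voe10} V.~Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Vol. Suslin (2010), 671--685.

\end{thebibliography}

\end{document}
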